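\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\def\pr{\mathsf{P}}
\def\ep{\mathsf{E}}
\def\Var{\mathsf{Var}}
\def\diag{\mathrm{diag}}
\def\one{\bm 1}
\def\cW{\mathcal W}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }

\title{Immigrated Urn Models -- Optimal Strong Approximations and the Borderline Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Immigrated urn (IMU) models form a large family of response-adaptive designs for clinical trials. For urns that lose balls on average, Zhang, Hu, Cheung and Chan approximated the allocation counts by a Gaussian process with error $o(n^{1/2-\epsilon})$ for some $\epsilon>0$. They left open whether the counts are asymptotically normal in the borderline case. We reduce the error to $o(n^{1/p})$ under any finite moment $p>2$, and to $O(\log n)$ under an exponential moment. Both rates are optimal, and the immigration rates may depend on sequential estimates. We then extend the approximation to the borderline case, where it involves a Bessel process. With four moments the error there is $O((n\log\log n)^{1/4}(\log n)^{1/2})$, and in general no construction does better. As a consequence, asymptotic normality holds in the borderline case if and only if the immigration is proportional to the limiting allocation or a certain variance vanishes.
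\end{abstract}

\section{Introduction}

1.1. {\em Urn models with immigration.} A response-adaptive trial lets earlier outcomes influence the treatment of the next patient, and an urn is a convenient device for this purpose. Balls that trigger immigration appear in the birth and death urn of Ivanova et al.\ (2000), the drop-the-loser rule of Ivanova (2003), and its generalization by Zhang et al.\ (2007). Zhang, Hu, Cheung and Chan (2011), cited below as ZHCC, placed these designs in one family, the immigrated urn (IMU) models. Zhang (2014) surveys the area.

The main result of ZHCC, their Theorem 2.2, concerns urns that lose balls on average at each assignment. It states that the centered allocation counts differ from an explicit Gaussian process by $o(n^{1/2-\epsilon})$ almost surely, for an unspecified $\epsilon>0$. Its proof uses the martingale approximation of Zhang (2004). In the borderline case, where the expected loss is zero, ZHCC bounded the fluctuations and left asymptotic normality as an open question. We know of no later improvement of either statement.

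The benchmark for such approximations is the theorem of Koml\'os, Major and Tusn\'ady (1975, 1976) for independent summands, with its rates $o(n^{1/p})$ and $O(\log n)$. Optimal rates are also known for renewal processes (Cs\"org\H{o}, Horv\'ath and Steinebach, 1987), geometrically ergodic Markov chains (Merlev\`ede and Rio, 2015) and cumulative processes (Bashtova and Shashkin, 2022). These results can be applied to urns that regenerate, such as the original drop-the-loser rule. They do not cover a general IMU model, whose immigration rates depend on the whole past.

Bessel processes are familiar limits for Markov chains with asymptotically zero drift (Lamperti, 1962), and Cs\'aki, F\"oldes and R\'ev\'esz (2009) proved a strong approximation for transient nearest neighbor walks. Squared Bessel limits for critical branching processes with immigration were obtained by Wei and Winnicki (1989) and, for several types, by Isp\'any and Pap (2014). These works are the closest predecessors of our borderline theorem. They describe the analogue of the urn size, whereas the open question concerns the fluctuations of the allocation counts.

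\medskip
1.2. {\em Objectives and organization of the paper.} Our aim is to find the best possible form of the approximation and to extend it to the borderline case. The main obstacle is that the noise from each treatment is a random walk evaluated at a random sample size. Replacing the sample size by its limiting value costs about $n^{1/4}$. We avoid this cost by solving the random time change on short blocks with an auxiliary regenerative process. The errors that accumulate over the blocks are then absorbed into the Wiener process.

The paper makes three contributions.
\begin{enumerate}
\item[(a)] It proves the Gaussian approximation of ZHCC with error $o(n^{1/p})$ for every $p>2$, and with error $O(\log n)$ under an exponential moment.
\item[(b)] It gives a strong approximation and the limit law in the borderline case, together with a necessary and sufficient condition for asymptotic normality.
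\item[(c)] It proves matching lower bounds that hold for every construction of the approximating process.
\end{enumerate}
Section 2 contains the model and the theorems, Section 3 gives examples, and Section 4 concludes. The longer proofs are in the appendix.

\section{The immigrated urn model}

2.1. {\em The framework.} There are $K\ge2$ treatments. The urn holds a fixed number $z_0>0$ of immigration balls and, after $m$ assignments, $Z_{m,k}$ balls of type $k$, $k=1,\ldots,K$. These numbers are real, and $Z_{0,k}\ge0$. Each draw selects a type with probability proportional to the positive part of its current number of balls.

Balls are drawn for subject $m$ until a treatment ball appears.
\begin{itemize}
\item[(a)] An immigration ball is put back, together with $a_{m-1,k}$ new balls of each type $k$.
\item[(b)] A ball of type $k$ is removed and the subject receives treatment $k$. The response $\xi_{m,k}$ is observed, and $D_{m,kj}$ balls of each type $j$ are added.
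\end{itemize}
Let $N_{n,k}$ be the number of the first $n$ subjects who receive treatment $k$, and let $N_{n,0}$ be the number of immigration draws made for these $n$ subjects. The immigration rates are $a_{m,k}=a_k(\widehat\theta_m)$. Here $\theta_k=\ep\xi_{1,k}$ is estimated by
$$\widehat\theta_{m,k}=\frac{c_1+\sum_{j\le m}X_{j,k}\xi_{j,k}}{c_2+N_{m,k}},$$
where $c_1,c_2>0$ and $X_{j,k}$ indicates that subject $j$ receives treatment $k$.

\medskip
2.2. {\em Notation and assumptions.} Vectors are rows and a prime denotes transposition. We write $Z_n=(Z_{n,1},\ldots,Z_{n,K})$ and define $N_n$, $X_n$ and the rate vector $a_n$ in the same way. Let $\one=(1,\ldots,1)$, and let $\one_k$ be the $k$-th unit vector. The matrix $D_m=(D_{m,kj})$ has rows $D_m^{(k)}$ and mean $H$. We put $a=a(\theta)$.

\begin{assumption}\label{A1}
The functions $a_k(\cdot)$ are positive and continuous on a product of intervals that contains all values of the estimators and a neighborhood of $\theta$. They are twice differentiable at $\theta$.
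\end{assumption}

\begin{assumption}\label{A2}
For each $k$, the vector $(\xi_{m,k},D_m^{(k)})$ has a law that does not depend on $m$, and it is independent of the past and of the draws for subject $m$. We have $D_{m,kj}\ge0$ for $j\ne k$, and $D_{m,kk}\ge-C_0$ for a constant $C_0\ge0$. These vectors have finite moments of order $p$, where $2<p\le\infty$. The value $p=\infty$ means that their norms have a finite exponential moment.
\end{assumption}

For $2<p\le4$ these are the assumptions of ZHCC. The symbol $\rho_n$ denotes a nondecreasing, possibly random sequence with $\rho_n\ge\log n$, which may change from line to line and satisfies, almost surely,
$$\rho_n=o(n^{1/p})\ \text{ if } p<\infty,\qquad \rho_n=O(\log n)\ \text{ if } p=\infty .$$
We also write
$$\ell_n=\sqrt{n\log\log n},\qquad \varepsilon_n=\sqrt{\ell_n\log n}=(n\log\log n)^{1/4}(\log n)^{1/2}.$$
Let
$$\eta_k=\big(D_1^{(k)}-\ep D_1^{(k)},\ (\xi_{1,k}-\theta_k)\one_k\big)\in\mathbb R^{2K},\qquad \Lambda_k=\Var\{\eta_k\}.$$
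With the limiting allocation $v$ defined below, set
$$\Lambda=\sum_k v_k\Lambda_k,\qquad \Sigma=\sum_kv_k\Var\{D_1^{(k)}\}.$$
The covariance of a Wiener process means its covariance matrix at time $1$, which may be singular.

\medskip
2.3. {\em Main asymptotic results.} The off-diagonal entries of $H$ are nonnegative. By the Perron--Frobenius theorem, $H$ has a real eigenvalue $\gamma$ with nonnegative left and right eigenvectors, and every eigenvalue different from $\gamma$ has a smaller real part. The condition $H\one'<\one'$ implies $\gamma<1$, and $H\one'=\one'$ implies $\gamma=1$.

Suppose first that $\gamma<1$. Then $(I-H)^{-1}=\int_0^\infty e^{t(H-I)}dt$ is nonnegative and has a positive diagonal. Define
$$v(y)=\frac{a(y)(I-H)^{-1}}{a(y)(I-H)^{-1}\one'},\qquad v=v(\theta),$$
$$A=(I-H)^{-1}(I-\one'v),\qquad G=\Big(\frac1{v_j}\frac{\partial v_k(\theta)}{\partial\theta_j}\Big)_{j,k}.$$
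For a $2K$-dimensional Wiener process $(W,B)$ with covariance $\Lambda$, let
$$\Xi(t)=W(t)A+\int_0^t\frac{B(x)}x\,dx\;G .$$
This is the Gaussian process of ZHCC.

\begin{theorem}\label{sub}
Let Assumptions \ref{A1}--\ref{A2} hold and let $\gamma<1$. The urn and $(W,B)$ can be defined on one probability space so that, almost surely,
\begin{equation}\label{main1}
N_n-nv-\Xi(n)=\begin{cases}o(n^{1/p}),&p<\infty,\\ O(\log n),&p=\infty.\end{cases}
\end{equation}
The urn composition $Z_n$ satisfies the same bound.
\end{theorem}

Now let $\gamma=1$ be an algebraically simple eigenvalue. This includes the setting of Theorem 2.4 of ZHCC, and $H$ may be reducible. Choose nonnegative $v$ and $r$ with $vH=v$, $Hr'=r'$ and $v\one'=vr'=1$. In this case we put
$$A=(I-H+\one'v)^{-1}(I-\one'v),\qquad \kappa=z_0ar'>0,\qquad\sigma^2=r\Sigma r'.$$
The inverse exists because adding $\one'v$ to $I-H$ replaces its eigenvalue $0$ by $1$ and keeps the others. Since $v(I-H+\one'v)=v$, we have
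\begin{equation}\label{Aid}
vA=0,\qquad (I-H)A=I-\one'v .
\end{equation}
Let $W$ be a Wiener process with covariance $\Sigma$, put $w=Wr'$, and let $R$ be the nonnegative solution of
\begin{equation}\label{bes}
R(t)=w(t)+\kappa\tau(t),\qquad \tau(t)=\int_0^t\frac{dx}{R(x)} .
\end{equation}
If $\sigma=0$, then $R(t)=\sqrt{2\kappa t}$. Otherwise the solution is unique and strong, and $R/\sigma$ is a Bessel process of dimension $1+2\kappa/\sigma^2$ (Revuz and Yor, 1999, Chapter XI). Define
$$\Upsilon(t)=W(t)A+z_0\tau(t)\,aA .$$

\begin{theorem}\label{crit}
Let Assumptions \ref{A1}--\ref{A2} hold, and let $\gamma=1$ be algebraically simple. The urn and $W$ can be defined on one probability space so that, almost surely,
\begin{gather}
N_n-nv=\Upsilon(n)+O(\rho_n+\varepsilon_n),\label{main2}\\
Z_n=R(n)v+O(\rho_n+\varepsilon_n),\qquad N_{n,0}=z_0\tau(n)+O(\rho_n+\varepsilon_n).\label{main3}
\end{gather}
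Thus the errors are $o(n^{1/p})$ for $2<p<4$ and $O(\varepsilon_n)$ for $p\ge4$.
\end{theorem}

The following corollary answers the question of ZHCC. Normal laws are allowed to be degenerate.

\begin{corollary}\label{normal}
Under the conditions of Theorem \ref{crit},
$$\sqrt n\,(N_n/n-v)\overset{\mathcal D}\to\Upsilon(1).$$
The limit is normal if and only if $\sigma=0$ or $a$ is proportional to $v$, and then its covariance matrix is $A'\Sigma A$. In all cases its mean is $\ep R(1)\,aA/(ar')$, which vanishes if and only if $a$ is proportional to $v$.
\end{corollary}

\pf{Proof} Brownian scaling in (\ref{bes}) shows that $\Upsilon(n)/\sqrt n$ has the law of $\Upsilon(1)$, which gives the convergence. The mean follows from $\kappa\ep\tau(1)=\ep R(1)>0$. By (\ref{Aid}), $A$ has rank $K-1$, and $aA=0$ exactly when $a$ is proportional to $v$. In that case, and also when $\sigma=0$, $\Upsilon(1)$ equals $W(1)A$ plus a constant.

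Suppose that $\sigma>0$ and $(aA)_k\ne0$. Write $(WA)_k$ as a multiple of $w$ plus a Wiener process independent of $w$. Then $\Upsilon_k(1)$ is a nonzero multiple of
$$F=R(1)+c\,w(1),$$
for some real $c$, plus an independent normal variable. If $\Upsilon_k(1)$ were normal, Cram\'er's decomposition theorem would make $F$ normal, with variance $s^2$, say. Since $R(1)\ge\max\{0,w(1)\}$,
$$F\ge\max\{c\,w(1),\,(1+c)w(1)\}.$$
Comparing upper tails gives $s\ge\sigma\max\{|c|,|1+c|\}>0$. Comparing lower tails gives $s\le\sigma\min\{|c|,|1+c|\}$. Hence $c=-1/2$. But then $F\ge0$, which is impossible when $s>0$. $\Box$

\medskip
The last theorem shows that the rates cannot be improved in general.

\begin{theorem}\label{low}
Let Assumptions \ref{A1}--\ref{A2} hold. The following statements hold almost surely for every joint construction of the urn and the approximating process.
\begin{enumerate}
\item[(a)] If $\gamma<1$ and $A'\Sigma A\ne0$, then $\limsup\|N_n-nv-\Xi(n)\|/\log n>0$.
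\item[(b)] Let $K=2$ and $a(\cdot)\equiv(1,1)$. Let $D_{m,11}\ge0$ have mean less than $1$, and let the other entries of $D_m$ vanish. If $\ep D_{1,11}^q=\infty$ for some $2<q<\infty$, then $\limsup\|N_n-nv-\Xi(n)\|/n^{1/q}=\infty$.
\item[(c)] In Theorem \ref{crit}, suppose that $p\ge4$, $\sigma>0$ and $A'\Sigma A\ne\diag(v)-v'v$. Then $\limsup\|N_n-nv-\Upsilon(n)\|/\varepsilon_n>0$.
\end{enumerate}
\end{theorem}

Part (c) has a simple explanation. A borderline urn holds about $\sqrt n$ balls, so over stretches much shorter than $\sqrt n$ it allocates like independent sampling from $v$. The covariance $A'\Sigma A$ emerges only over longer stretches.

\section{Examples and Applications}

In the examples the responses are binary, with success probabilities $p_k\in(0,1)$, and $q_k=1-p_k$.

\medskip\noindent{\it Example 1: Drop-the-loser rules.} Let $D_m=\diag(\xi_{m,1},\ldots,\xi_{m,K})$. Constant immigration gives the drop-the-loser rule, and $a_{m,k}=C\widehat p_{m,k}$ gives the modified rule of ZHCC. In both cases $\gamma<1$ and $A'\Sigma A\ne0$. The best possible error of the Gaussian approximation is therefore of exact order $\log n$. In particular, estimating the immigration rates does not slow the approximation.

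\medskip\noindent{\it Example 2: Play-the-winner with immigration.} Let $K=2$ and $a(\cdot)\equiv(1,1)$. After a success the drawn ball is returned, and after a failure it is exchanged for a ball of the other type. This is a borderline member of Example 3 of ZHCC. Here $r=\one$, $\sigma=0$, $v=(q_2,q_1)/(q_1+q_2)$ and $A=(I-\one'v)/(q_1+q_2)$. Corollary \ref{normal} gives
$$\sqrt n\Big(\frac{N_{n,1}}n-v_1\Big)\overset{\mathcal D}\to N\Big(\frac{\sqrt{z_0}\,(q_1-q_2)}{(q_1+q_2)^2},\ \frac{q_1q_2(p_1+p_2)}{(q_1+q_2)^3}\Big).$$
Thus immigration moves a number of patients of order $\sqrt n$ to the inferior treatment.

\medskip\noindent{\it Example 3: A non-normal limit.} Let $K=2$, $p_1=p_2=1/2$ and $a(\cdot)\equiv(2,1)$. Add nothing after a success, and add two balls of the other type after a failure. Then $H\one'=\one'$, $v=(1/2,1/2)$, $\Sigma=I/2$ and $A=(I-\one'v)/2$. We obtain
$$\frac{N_{n,1}-n/2}{\sqrt n}\overset{\mathcal D}\to\frac14\Big(\mathcal N+z_0\int_0^1\frac{dx}{R(x)}\Big),$$
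where $R$ is a Bessel process of dimension $1+6z_0$ and $\mathcal N$ is an independent standard normal variable. This law is not normal. Theorem \ref{low}(c) applies, since $(A'\Sigma A)_{11}=1/16$ and $v_1v_2=1/4$.

\medskip\noindent{\it Example 4: The birth and death urn.} Let $D_m=2\,\diag(\xi_{m,1},\ldots,\xi_{m,K})$ and $a(\cdot)\equiv\one$, and suppose that $p_1=1/2>p_k$ for $k\ge2$. Then $v=r=\one_1$, the Bessel process has dimension $1+2z_0$, and
$$N_{n,k}=\frac{z_0\tau(n)}{1-2p_k}+O(\varepsilon_n)\quad a.s.,\qquad k\ge2 .$$

\section{Conclusions}

When $\gamma<1$, an IMU model can be approximated as accurately as a sum of independent vectors, even with estimated immigration rates. At $\gamma=1$ the immigration contributes on the scale $\sqrt n$. It produces a bias and usually a non-normal limit, so a centered normal approximation is valid only when $a$ is proportional to $v$. We have not treated a multiple eigenvalue at $1$, and we do not claim optimal rates for the individual models outside Theorem \ref{low}.

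\section*{Appendix. Proofs}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{lemma}{0}

After some preliminaries, we deduce Theorem \ref{sub} from four lemmas and then prove those lemmas. The proofs of Theorems \ref{crit} and \ref{low} follow.

Relations with $O$ and $o$ hold almost surely, with constants that may be random. The constants $C$ and $c$ are positive, and nonrandom unless stated otherwise. We write $\Delta y_m=y_m-y_{m-1}$. Couplings with a common marginal are joined in the usual way (Berkes and Philipp, 1979). We use three known approximations. In the first two, $S$ is a centered random walk in $\mathbb R^d$ and $V$ is a Wiener process with the same covariance.

\begin{itemize}
\item[(F1)] If the steps have a moment of order $p\in(2,\infty]$, there is a coupling with $S(n)-V(n)=O(\rho_n)$. For $p=\infty$ and $h\ge2$, there is a coupling with $\pr(\max_{m\le h}\|S(m)-V(m)\|>C\log h)\le Ch^{-2}$. The statements for $p=\infty$ also hold, in continuous time, for a compensated Poisson process (Koml\'os, Major and Tusn\'ady, 1975, 1976; Einmahl, 1987, 1989; Zaitsev, 1998).
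\item[(F2)] If the covariance is nonsingular and $q\ge2$, then for each $h$ there is a coupling with $\ep\max_{m\le h}\|S(m)-V(m)\|^q\le Ch\,\ep\|S(1)\|^q$. The constant depends only on $q$, $d$ and a bound for the condition number of the covariance (G\"otze and Zaitsev, 2011, Theorem 2).
\item[(F3)] Let $F$ be a vector process with $F(0)=0$ whose increments split into i.i.d.\ cycles. Suppose that the first cycle length $T$ and $\sup_{t\le T}\|F(t)\|$ have exponential moments, and that $\ep F(T)=0$. Then $F$ can be coupled with a Wiener process $V$ of covariance $\Var\{F(T)\}/\ep T$ so that $\pr(\sup_{t\le h}\|F(t)-V(t)\|\ge C\log h+x)\le Ce^{-cx}$ for $h\ge1$ and $x>0$ (Bashtova and Shashkin, 2022, Theorem 1).
\end{itemize}

Two elementary bounds are also needed. For a Wiener process $V$, Gaussian tails and a union bound give, with probability at least $1-Ch^{-2}$,
\begin{equation}\label{mod}
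\|V(y)-V(x)\|\le C\sqrt{(1+|y-x|)\log h}\qquad\text{for all }x,y\in[0,h].
\end{equation}
Next, let $\zeta_m$ be adapted to a filtration $(\cF_m)$, let $\lambda_m$ be predictable, and suppose that $\ep[e^{\zeta_m}|\cF_{m-1}]\le e^{\lambda_m}$. Markov's inequality and the Borel--Cantelli lemma give, for all large $n$,
\begin{equation}\label{sup}
\sum_{l<j\le m}\zeta_j\le\sum_{l<j\le m}\lambda_j+4\log n\qquad\text{for all }l<m\le n.
\end{equation}
For indicators one can take $\lambda_m=2\pr(\zeta_m=1|\cF_{m-1})$.

From now on $\cF_m$ is the history of the urn through subject $m$, and $\nu_m=\Delta N_{m,0}$. Put
$$M_n=\sum_{m\le n}X_m(D_m-H),\qquad Q_{n,k}=\sum_{m\le n}X_{m,k}(\xi_{m,k}-\theta_k),\qquad L_n=(M_n,Q_n).$$
Then $L_n$ is a martingale whose increments have bounded conditional second moments. Counting balls gives
\begin{equation}\label{bal}
Z_n=Z_0+\sum_{m\le n}\nu_ma_{m-1}-N_n(I-H)+M_n .
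\end{equation}
The law of the urn is unchanged if the data for treatment $k$ are read in order from an independent i.i.d.\ sequence reserved for that treatment. Thus we may take
\begin{equation}\label{stack}
L_n=\sum_kS_k(N_{n,k}),
\end{equation}
where the $S_k$ are independent random walks with steps distributed as $\eta_k$.

\begin{lemma}\label{basic}
Under Assumptions \ref{A1}--\ref{A2} the following hold almost surely.
\begin{enumerate}
\item[(i)] $Z_{n,k}\ge-C_0-1$ and $0<\inf_{m,k}a_{m,k}\le\sup_{m,k}a_{m,k}<\infty$.
\item[(ii)] $\nu_n=O(\log n)$ and $\sum_{m\le n}\nu_m^2=O(n)$.
\item[(iii)] $L_n=O(\ell_n)$, $\sum_{m\le n}\|\Delta L_m\|^2=O(n)$, and $L_m-L_l=O(\sqrt{(m-l)\log n}+\rho_n)$ uniformly in $l\le m\le n$.
\end{enumerate}
\end{lemma}

\pf{Proof} Part (i) is as in ZHCC. A count can decrease only when it is positive, and then by at most $C_0+1$. Each coordinate of $\widehat\theta_m$ is eventually constant or converges to $\theta_k$, so $a_m$ has a positive limit.

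If $a_{m-1,1}\ge1/J$, then after $\lceil J(C_0+2)\rceil$ immigrations there is at least one ball of type $1$. Hence $\nu_mI\{a_{m-1,1}\ge1/J\}$ has a uniform conditional geometric tail. The Borel--Cantelli lemma and the martingale strong law give (ii) for these variables, and we let $J\to\infty$.

Part (iii) follows from (\ref{stack}), the classical limit theorems for the $S_k$, (F1) and (\ref{mod}). $\Box$

\medskip
Assume $\gamma<1$ until the proof of Theorem \ref{crit}. Since $p>2$, we can fix $\alpha$ with
\begin{equation}\label{alpha}
\frac12+\frac1p<\alpha<\frac23+\frac2{3p},
\end{equation}
where $1/\infty=0$. Define blocks by $n_1=2$, $h_i=\lceil n_i^\alpha\rceil$ and $n_{i+1}=n_i+h_i$. Note that $\max\{1/2,2/p\}<\alpha<1$ and $\sum_ih_i^{-2}<\infty$. Write $\bar Q_m=Q_m/m$ and $\bar Q_0=0$.

The first of the four lemmas linearizes the urn, both globally and within a block.

\begin{lemma}\label{lin}
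We have $Z_n=O(\rho_n)$, $N_n-nv=O(\ell_n)$ and
\begin{equation}\label{glob}
N_n-nv=M_nA+\sum_{m<n}\bar Q_mG+O\Big(\rho_n+\sum_{0\le j\le\log_2n}\psi_j\Big),
\end{equation}
where $\psi_j=2^{-j}\max_{2^j\le m\le2^{j+1}}(\|Q_m\|^2+\|N_m-mv\|^2)$. Uniformly in the integers $0\le t\le h_i$,
\begin{equation}\label{loc}
N_{n_i+t}-N_{n_i}=t(v+\bar Q_{n_i}G)+(M_{n_i+t}-M_{n_i})A+O(\rho_{n_i}).
\end{equation}
\end{lemma}

\begin{lemma}\label{blk}
For each $i$, the walks $S_k$ can be coupled with independent Wiener processes $\cW_k$ of covariances $\Lambda_k$ so that $d_i=\max_k\max_{m\le h_i}\|S_k(m)-\cW_k(m)\|$ has the following property. If $p<\infty$, then $\sum_i\pr(d_i>\epsilon n_i^{1/p})<\infty$ for all $\epsilon>0$. If $p=\infty$, then $\sum_i\pr(d_i>C\log n_i)<\infty$.
\end{lemma}

The next lemma solves the random time change in (\ref{loc}). Write $\cW(y)=\sum_k\cW_k(y_k)$, and let $A_*$ be the $2K\times K$ matrix with upper half $A$ and lower half zero.

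\begin{lemma}\label{inv}
There are $c$ and $C$ with the following property. If $\|u-v\|\le c$ and $h\ge2$, then $(\cW_1,\ldots,\cW_K)$ can be coupled with a Wiener process $V$ of covariance $\Lambda$ so that, with probability at least $1-Ch^{-2}$,
$$\|\cW(y)-V(t)\|\le C\Big\{\log h+\|u-v\|\sqrt{h\log h}+\|y-tu-\cW(y)A_*\|\Big\}$$
simultaneously for all $t\in[0,h]$ and $y\in[0,h]^K$.
\end{lemma}

The last lemma joins the blocks without adding up their errors. Put $L(t)=L_{\lfloor t\rfloor}$.

\begin{lemma}\label{glue}
Let $(\cG_i)$ be a filtration, and let $V_i$ be a Wiener process on $[0,h_i]$ with covariance $\Lambda$ that is independent of $\cG_i$. Suppose that $V_i$ and $(L_m)_{m\le n_{i+1}}$ are $\cG_{i+1}$-measurable, and that
$$e_i(t)=L(n_i+t)-L(n_i)-V_i(t)$$
satisfies $e_i^*:=\sup_{t\le h_i}\|e_i(t)\|=O(\rho_{n_i})$. Then, on an extension of the probability space, there is a Wiener process $V$ with covariance $\Lambda$ such that
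\begin{equation}\label{two}
L_n-V(n)=O(\rho_n),\qquad\int_1^n\frac{L(x)-V(x)}x\,dx=O(\rho_n).
\end{equation}
\end{lemma}

\pf{Proof of Theorem \ref{sub}} We construct the urn block by block. Let $\cG_i$ be generated by all variables used before block $i$. Round $v+\bar Q_{n_i}G$ to the nearest point of $v+n_i^{-1}\mathbb Z^K$. Let $u_i$ be this point if it is within the distance $c$ of $v$ required in Lemma \ref{inv}, and let $u_i=v$ otherwise. The first case holds eventually, and $u_i$ has only finitely many possible values.

Given $\cG_i$, sample new walks $S_k$ and Wiener processes $\cW_k$ and $V_i$ from the joined couplings of Lemma \ref{blk} and of Lemma \ref{inv} with $(u,h)=(u_i,h_i)$. Run the urn for $h_i$ subjects, taking the data from these walks and using independent randomness for the draws. The conditional laws of the walks and of $V_i$ do not depend on $\cG_i$. Hence the urn has the correct law, and $V_i$ is independent of $\cG_i$.

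By the Borel--Cantelli lemma, $d_i=O(\rho_{n_i})$ and the event in Lemma \ref{inv} occurs for all large $i$. For $t\le h_i$ put $y=N_{n_i+\lfloor t\rfloor}-N_{n_i}$. Then
$$L(n_i+t)-L(n_i)=\cW(y)+O(\rho_{n_i}),$$
so (\ref{loc}) gives $y-tu_i-\cW(y)A_*=O(\rho_{n_i})$. Also $\|u_i-v\|\sqrt{h_i\log h_i}\to0$. Therefore $e_i^*=O(\rho_{n_i})$, and Lemma \ref{glue} provides $V=(W,B)$ satisfying (\ref{two}).

Since $\sum_m\|Q_m\|/m^2<\infty$, it follows that $\sum_{m<n}\bar Q_m=\int_0^nB(x)x^{-1}dx+O(\rho_n)$. Thus (\ref{glob}) becomes
\begin{equation}\label{pass}
N_n-nv=\Xi(n)+O\Big(\rho_n+\sum_{j\le\log_2n}\psi_j\Big).
\end{equation}
As $\psi_j=O(\log j)$, the error is $O(\rho_n+\log^2n)$. This first bound and (\ref{two}) show that $\psi_j=O(1+\psi_j^*)$, where
$$\psi_j^*=2^{-j}\sup_{2^j\le t\le2^{j+1}}\big(\|B(t)\|^2+\|\Xi(t)\|^2\big).$$
By Brownian scaling, $(\psi_j^*)$ is a stationary sequence of integrable variables. The ergodic theorem gives $\sum_{j\le J}\psi_j^*=O(J)$. Hence the error in (\ref{pass}) is $O(\rho_n)$. $\Box$

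\pf{Proof of Lemma \ref{lin}} In this proof let $r'=(I-H)^{-1}\one'$, which has positive entries. Put
$$Y_n=Z_nr',\qquad T_n=\sum_{m\le n}\nu_ma_{m-1}r',\qquad\widehat v_m=v(\widehat\theta_m).$$
Since $\nu_ma_{m-1}(I-H)^{-1}=\widehat v_{m-1}\Delta T_m$, equation (\ref{bal}) gives
\begin{align}
N_n&=\sum_{m\le n}\widehat v_{m-1}\Delta T_m+(M_n+Z_0-Z_n)(I-H)^{-1},\label{i1}\\
T_n&=n-M_nr'+Y_n-Y_0,\label{i2}\\
N_n-nv&=\sum_{m\le n}(\widehat v_{m-1}-v)\Delta T_m+(M_n+Z_0-Z_n)A.\label{i3}
\end{align}

{\em Step 1: the size of the urn.} If $Y_{m-1}\ge b$, each draw for subject $m$ is an immigration with conditional probability at most $C/b$. So for each integer $J$ there is a $b$ such that (\ref{sup}) applies to $\zeta_m=\nu_mI\{Y_{m-1}\ge b\}$ with $\lambda_m=1/J$. Work on the event $\sup_ma_mr'\le J/2$. Let $l$ be the last index in $\{1,\ldots,n\}$ with $Y_{l-1}<b$, and let $l=0$ if there is none. Lemma \ref{basic} gives $Y_l\le O(\rho_n)$, and (\ref{i2}) gives
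$$Y_n-Y_l\le-\tfrac12(n-l)+O\big(\sqrt{(n-l)\log n}+\rho_n\big)\le O(\rho_n).$$
Letting $J\to\infty$ and using Lemma \ref{basic}(i), we obtain $Z_n=O(\rho_n)$. In particular $T_n\sim n$.

{\em Step 2: the estimators.} The coordinates of $\widehat v_m$ are bounded away from zero, so (\ref{i1}) yields $\liminf N_{n,k}/n>0$. Now
$$\widehat\theta_{m,k}-\theta_k=\frac{Q_{m,k}+O(1)}{N_{m,k}+c_2},$$
and hence $\widehat v_m-v=O(\ell_m/m)$. Summing over dyadic intervals in (\ref{i3}) gives $N_n-nv=O(\ell_n)$. The last display and Taylor's formula then give
\begin{equation}\label{tay}
\delta_m:=\widehat v_m-v-\bar Q_mG=O\Big(\frac{m+\|Q_m\|^2+\|N_m-mv\|^2}{m^2}\Big).
\end{equation}

{\em Step 3: proof of (\ref{loc}).} Write $n=n_i$, $h=h_i$ and $u=v+\bar Q_nG$. We have $\rho_n=O(\sqrt h)$. By Lemma \ref{basic}(iii), (\ref{i2}) and (\ref{tay}), uniformly in $t\le h$,
$$\widehat v_{n+t}-u=O(\sqrt{h\log n}/n),\qquad T_{n+t}-T_n=t+O(\sqrt{h\log n}).$$
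Since $T$ is nondecreasing,
$$\sum_{n<m\le n+t}(\widehat v_{m-1}-v)\Delta T_m=t(u-v)+O\big(\|\bar Q_n\|\sqrt{h\log n}+h^{3/2}n^{-1}\sqrt{\log n}\big).$$
The error is $O(\rho_n)$ by the upper bound in (\ref{alpha}). Together with (\ref{i3}), this proves (\ref{loc}).

{\em Step 4: proof of (\ref{glob}).} By (\ref{tay}), the sum of $\|\delta_{m-1}\|\Delta T_m$ over $2^j<m\le2^{j+1}$ is $O(1+\psi_j)$. Also $\Delta T_m-1=\Delta Y_m-\Delta M_mr'$. It therefore suffices to show that
$$\sum_{m\le n}\bar Q_{m-1}(\Delta M_mr')=O(\log n),\qquad\sum_{m\le n}\bar Q_{m-1}\Delta Y_m=O(\log n).$$
The first bound follows from $\sum_{m\ge2}\|\bar Q_{m-1}\|^2/\log^2m<\infty$, martingale convergence and Kronecker's lemma. Summation by parts, with $\Delta\bar Q_m=(\Delta Q_m-\bar Q_{m-1})/m$, turns the second sum into
$$Y_n\bar Q_n-\sum_{m\le n}\frac{Y_{m-1}\Delta Q_m}m+\sum_{m\le n}\frac{Y_{m-1}\bar Q_{m-1}}m-\sum_{m\le n}\frac{\Delta Y_m(\Delta Q_m-\bar Q_{m-1})}m .$$
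The first term tends to zero. The second is a martingale transform, and it converges because $\sum Y_{m-1}^2/m^2<\infty$. The third converges absolutely. By Lemma \ref{basic} and the Cauchy--Schwarz inequality,
$$\sum_{m\le n}|\Delta Y_m|\,\|\Delta Q_m-\bar Q_{m-1}\|=O(n),$$
so the fourth term is $O(\log n)$. $\Box$

\pf{Proof of Lemma \ref{blk}} We couple each walk separately. For $p=\infty$ use (F1). Let $p<\infty$. After restricting to the range of $\Lambda_k$ and changing coordinates, we may assume that $\eta=\eta_k$ has covariance $I$.

Put $b=n_i^{1/p}$ and $\widetilde\eta=\eta I\{\|\eta\|\le b\}$. Then $h_i\|\ep\widetilde\eta\|\le Ch_ib^{1-p}=o(b)$ and $\|\Var\{\widetilde\eta\}-I\|\le Cb^{2-p}$. For large $i$, apply (F2) with $q=p+1$ to the centered truncated steps. The probability that truncation changes a step, or that the coupling error exceeds $\epsilon b$, is at most
$$C_\epsilon h_i\,\ep\min\{1,\|\eta\|/b\}^{p+1}.$$
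This is summable in $i$, because $\sum_n\ep\min\{1,\|\eta\|n^{-1/p}\}^{p+1}\le C(1+\ep\|\eta\|^p)$.

Finally, multiply the Wiener process by $\Var\{\widetilde\eta\}^{-1/2}$. By Doob's inequality, this changes it by more than $\epsilon b$ on $[0,h_i]$ with probability at most $C_\epsilon h_ib^{2-2p}=C_\epsilon h_in_i^{2/p-2}$, which is also summable. $\Box$

\pf{Proof of Lemma \ref{inv}} We construct one approximate solution of $y=tu+\cW(y)A_*$ along which $\cW$ is close to a Wiener process. We then compare an arbitrary $y$ with it.

{\em Step 1: a fixed direction.} Let $c_{kl}$, $l=1,\ldots,4K$, be the rows of $(\Lambda_k/2)^{1/2}$ and their negatives. Thus $\sum_lc_{kl}=0$ and $\sum_lc_{kl}'c_{kl}=\Lambda_k$. Fix $\mu\in(0,\infty)^K$ and put $c_\mu=\min_k\mu_k/2$. Define a system, started at zero, in which counting processes $\pi_{kl}$ without common jumps have intensities $\dot y_k$, and
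$$F=\sum_{k,l}\pi_{kl}c_{kl},\qquad g(t)=y(t)-t\mu-F(t)A_*,\qquad\dot y=\mu-c_\mu\frac g{\|g\|},$$
with $0/0=0$. Between jumps the Markov process $g$ moves radially at speed $c_\mu$ until it reaches the origin, and then it stays there. The intensities lie in $[c_\mu,C]$, so the system is well defined.

Let $\langle g\rangle=(1+\|g\|^2)^{1/2}$ and $f(g)=e^{s\langle g\rangle}$, where $0<s\le1$. The jumps of $g$ are bounded and symmetric. By Taylor's formula, the generator $\mathcal L$ satisfies
$$\mathcal Lf(g)\le sf(g)\big\{-c_\mu\|g\|/\langle g\rangle+Cs+C/\langle g\rangle\big\}.$$
For small $s$ this gives $\mathcal Lf\le-cf+C$, and hence $\ep[f(g(1))|g(0)]\le e^{-c}f(g(0))+C$. From any bounded set, the chain $g(0),g(1),\ldots$ is at the origin after a fixed number of steps with probability bounded below, since it suffices that no jump occurs. By the geometric drift criterion (Meyn and Tweedie, 1993, Chapter 15), the return time $T=\min\{m\ge1:g(m)=0\}$ has an exponential moment.

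The jumps are dominated by a Poisson process, so their number on $[0,T]$ also has an exponential moment. The same then holds for the suprema of $\|F\|$ and $\|g\|$ on $[0,T]$. The process $F$ is a martingale with predictable covariation $\sum_ky_k(t)\Lambda_k$. Optional stopping and $g(T)=0$ give
$$\ep F(T)=0,\qquad\ep y(T)=\mu\,\ep T,\qquad\Var\{F(T)\}=\ep T\sum_k\mu_k\Lambda_k .$$
The successive returns to the origin split the system into i.i.d.\ cycles of length at least one. By (F3) and a union bound over cycles, there is a Wiener process $V^\mu$ with covariance $\sum_k\mu_k\Lambda_k$ such that, with probability at least $1-Ch^{-2}$,
\begin{equation}\label{mach}
\sup_{t\le2h}\big(\|F(t)-V^\mu(t)\|+\|g(t)\|\big)\le C\log h .
\end{equation}

{\em Step 2: all directions near $v$.} The positive vectors $\mu^j=(v/K+v_j\one_j)/2$, $j=1,\ldots,K$, form a basis and add up to $v$. So every $u$ near $v$ can be written as $\sum_j\lambda_j\mu^j$, with $\lambda_j\in[1/2,2]$ and $|\lambda_j-1|\le C\|u-v\|$. Take independent systems $(y^j,\pi^j,F^j,V^j)$ from Step 1 for these $K$ fixed directions, and put
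$$y^*(t)=\sum_jy^j(\lambda_jt),\qquad\pi_{kl}^*(t)=\sum_j\pi_{kl}^j(\lambda_jt),\qquad V(t)=\sum_j\lambda_j^{-1/2}V^j(\lambda_jt).$$
Then $V$ is a Wiener process with covariance $\Lambda$.

In the filtration generated by the processes $\pi^j(\lambda_j\,\cdot)$, the $\pi_{kl}^*$ have no common jumps, and their compensators $y_k^*$ are continuous and increase to infinity. By the time-change theorem of Meyer (1971), $\pi_{kl}^*(t)=\Pi_{kl}(y_k^*(t))$ for independent unit Poisson processes $\Pi_{kl}$. Using (F1), couple the processes $\Pi_{kl}(x)-x$ with independent standard Wiener processes $\beta_{kl}$, and set $\cW_k=\sum_l\beta_{kl}c_{kl}$. These have the required joint law. Moreover $y_k^*(h)\le Ch$ and
$$\sum_jF^j(\lambda_jt)=\sum_{k,l}\big\{\Pi_{kl}(y_k^*(t))-y_k^*(t)\big\}c_{kl}.$$
Combine this identity with (F1), (\ref{mach}) and (\ref{mod}). With probability at least $1-Ch^{-2}$, for all $t\le h$,
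\begin{gather}
\|y^*(t)-tu-\cW(y^*(t))A_*\|\le C\log h,\label{s1}\\
\|\cW(y^*(t))-V(t)\|\le C\log h+C\|u-v\|\sqrt{h\log h}.\label{s2}
\end{gather}
The constants do not depend on $u$.

{\em Step 3: stability.} We may also assume that (\ref{mod}) holds for every $\cW_k$ on $[0,Ch]$. Given $y$ and $t$, put
$$d=\|y-tu-\cW(y)A_*\|,\qquad x=\|\cW(y)-\cW(y^*(t))\|.$$
By (\ref{s1}), $\|y-y^*(t)\|\le d+C\log h+Cx$. Then (\ref{mod}) gives $x^2\le C(d+\log h+x)\log h$, so that $x\le C(d+\log h)$. The lemma now follows from (\ref{s2}). $\Box$

\pf{Proof of Lemma \ref{glue}} We cancel the error of each block by a drift in the next block. Predictable drifts of finite energy play a similar role in asymptotic coupling (Hairer, 2002). Since every $v_k$ is positive, all the errors $e_i$ take values in the range of $\Lambda$.

By (\ref{alpha}) we can choose $\beta$ with $1/p<\beta<\alpha-1/2$. If $i=1$ or $e_{i-1}^*>n_i^\beta$, let $f_i=0$. Otherwise let
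$$f_i(t)=\Big(1-\frac t{h_i}\Big)e_{i-1}(h_{i-1})+\frac t{h_i}\Big(1-\frac t{h_i}\Big)b_i,\qquad0\le t\le h_i,$$
where the vector $b_i$ is determined by
\begin{equation}\label{canc}
\int_0^{h_i}\frac{f_i(t)}{n_i+t}\,dt=-\int_0^{h_{i-1}}\frac{e_{i-1}(t)}{n_{i-1}+t}\,dt .
\end{equation}
The second case holds for all large $i$. The function $f_i$ is $\cG_i$-measurable and takes values in the range of $\Lambda$. Neighboring blocks have comparable lengths and positions, so
$$\sup\|f_i\|+h_i\sup\|\dot f_i\|\le C\min\{e_{i-1}^*,n_i^\beta\}.$$

Let $\widehat V$ be an independent Wiener process with covariance $\Lambda$ on $[0,n_1]$, continued by
$$\widehat V(n_i+t)=\widehat V(n_i)+V_i(t)-f_i(t)+f_i(0),\qquad0\le t\le h_i.$$
For large $i$ we have $f_i(h_i)=0$ and $f_{i+1}(0)=e_i(h_i)$. Hence there is a random vector $c_*$ such that, for all large $i$,
$$(L-\widehat V)(n_i+t)=c_*+e_i(t)+f_i(t).$$
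This proves the first relation in (\ref{two}) with $\widehat V$ in place of $V$. In the integral, $c_*$ contributes $O(\log n)$. The other terms telescope by (\ref{canc}), leaving a constant and terms from the last two blocks. So the second relation also holds for $\widehat V$.

It remains to replace $\widehat V$ by a Wiener process. By the Cameron--Martin formula, the conditional law of its increments on block $i$, given $\cG_i$, has relative entropy at most $Cn_i^{2\beta}/h_i$ with respect to the Wiener law. By convexity, the same bound holds given only the past of $\widehat V$. Group together the blocks with $2^j\le n_i<2^{j+1}$. By the chain rule, the conditional relative entropy of this group is at most $C2^{j(1+2\beta-2\alpha)}$. The exponent is negative, so by Pinsker's inequality the conditional total variation distances are bounded by a summable sequence.

Couple the groups successively and maximally with Wiener increments, conditionally on the preceding groups of both processes. This defines a Wiener process $V$. By the Borel--Cantelli lemma, its increments agree with those of $\widehat V$ in all but finitely many groups. Thus $V-\widehat V$ is eventually constant, which affects (\ref{two}) by at most $O(\log n)$. $\Box$

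\pf{Proof of Theorem \ref{crit}} We run the urn in continuous time, following the idea of Athreya and Karlin (1968) in the time-change form of Kurtz (1978). No branching property is used. Let $\Pi_0,\ldots,\Pi_K$ be independent unit Poisson processes, independent of the walks in (\ref{stack}). Let the numbers of draws up to time $t$ be
$$N_0(t)=\Pi_0(z_0t),\qquad N_k(t)=\Pi_k(x_k(t)),\qquad x_k(t)=\int_0^tZ_k^+(s)\,ds .$$
The successive draws form the IMU process. Put $N(t)=(N_1(t),\ldots,N_K(t))$, $n(t)=N(t)\one'$ and $x(t)=\sum_kx_k(t)$. Let $J(t)$ be the vector of balls that have immigrated by time $t$, and let $t_n$ be the time of the $n$-th assignment. Then
\begin{equation}\label{cbal}
Z(t)=Z_0+J(t)+N(t)(H-I)+M_{n(t)} .
\end{equation}
All estimates below are uniform in $t\le t_n$. Write $b_n=\rho_n+\varepsilon_n$.

{\em Step 1: rough bounds.} Since $N_k(t)\le n$, the strong law and the law of the iterated logarithm for $\Pi_k$ give
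\begin{equation}\label{xn}
x(t)=O(n),\qquad x(t)-n(t)=O(\ell_n).
\end{equation}
Let $Y(t)=Z(t)r'=(Z_0+J(t)+M_{n(t)})r'$. By Lemma \ref{basic}, $Y(t)\ge ct-O(\ell_n)$ with a random $c>0$. Also $Y(t)\le C\dot x(t)$. Integrating gives $ct_n^2/2\le O(n+\ell_nt_n)$. Consequently $t_n$, $J(t)$ and $Y(t)$ are all $O(\ell_n)$.

{\em Step 2: the composition stays near the ray through $v$.} Put $P=I-r'v$ and $U(t)=Z(t)P=Z(t)-Y(t)v$. The projection $P$ commutes with $H$, and $\|Pe^{t(H-I)}\|\le Ce^{-ct}$. By (\ref{cbal}), $U(t)=F(t)+\int_0^tU(s)(H-I)\,ds$, where
$$F(t)=\Big\{Z_0+J(t)+M_{n(t)}+\Big(N(t)-\int_0^tZ(s)\,ds\Big)(H-I)\Big\}P .$$
Solving this linear equation gives
$$U(t)=F(t)e^{t(H-I)}+\int_0^t\{F(s)-F(t)\}(H-I)e^{(t-s)(H-I)}ds .$$
Let $\omega$ be the largest oscillation of $F$ on a subinterval of $[0,t_n]$ of length at most one. Since $F=FP$ and $\|F(s)-F(t)\|\le(1+t-s)\omega$, we get $\|U(t)\|\le C(1+\omega)$.

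Let $z^*=\log n+\sup_{t\le t_n}\dot x(t)$. On each such subinterval, $x_k$ increases by at most $z^*$. Apply (F1) and (\ref{mod}) to the Poisson processes. They show that $N_k-x_k$ oscillates by $O(\sqrt{z^*\log n})$, that $n(t)$ increases by $O(z^*)$, and that $J$ increases by $O(\log n)$. Moreover $Z_k^+-Z_k$ is bounded. With Lemma \ref{basic}(iii), this gives $\omega=O(\rho_n+\sqrt{z^*\log n})$. On the other hand,
\begin{equation}\label{xdot}
\dot x(t)=Y(t)+U(t)\one'+O(1).
\end{equation}
Hence $z^*=O(\ell_n+\sqrt{z^*\log n})$, and therefore
\begin{equation}\label{coll}
z^*=O(\ell_n),\qquad U(t)=O(b_n).
\end{equation}
Multiplying (\ref{cbal}) by $A$ and using (\ref{Aid}), we find
\begin{equation}\label{cN}
N_n-nv=\{M_n+J(t_n)\}A+O(b_n).
\end{equation}
In particular $N_n-nv=O(\ell_n)$. Use (F1) to couple the walks $S_k$ with independent Wiener processes $\cW_k$, and let $W(t)$ consist of the first $K$ coordinates of $\sum_k\cW_k(v_kt)$. Then $W$ has covariance $\Sigma$, and (\ref{mod}) gives
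\begin{equation}\label{cM}
M_n=W(n)+O(b_n).
\end{equation}

{\em Step 3: the immigration.} Since $x(t_n)\le z^*t_n$, we have $\liminf t_n\ell_n/n>0$. It follows that $N_{n,0}\sim z_0t_n$ and $b_n=o(N_{n,0})$.

We claim that $\liminf N_{n,k}/N_{n,0}>0$ for every $k$. This is clear if $v_k>0$. If $v_k=0$, then $Z_{n,k}=O(b_n)$ by (\ref{coll}), while
$$Z_{n,k}\ge N_{n,0}\inf_ma_{m,k}-(C_0+1)N_{n,k}.$$
The claim follows. By the law of the iterated logarithm for the walks, it implies that $a_m-a=O(\sqrt{\log m/N_{m,0}})$. As $\nu_m=o(N_{m-1,0})$,
$$\sum_{m\le n}\nu_m\|a_{m-1}-a\|=O\Big(\sqrt{\log n}\sum_{m\le n}\frac{\nu_m}{\sqrt{1+N_{m,0}}}\Big)=O\big(\sqrt{N_{n,0}\log n}\big)=O(\varepsilon_n).$$
Also $N_0(t)=z_0t+O(\varepsilon_n)$. Thus
\begin{equation}\label{cJ}
J(t)=z_0ta+O(\varepsilon_n).
\end{equation}

{\em Step 4: comparison with the Bessel process.} By (\ref{xn}) and (\ref{mod}), $w(n(t))=w(x(t))+O(\varepsilon_n)$. Combining this with (\ref{xdot}), (\ref{coll}), (\ref{cM}) and (\ref{cJ}), we see that the right derivative of $x$ satisfies
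\begin{equation}\label{ode}
|\dot x(t)-\kappa t-w(x(t))|<\kappa b\qquad(t\le t_n)
\end{equation}
for some $b=O(b_n)$.

The function $\tau$ is continuous and strictly increasing. It is unbounded, since otherwise $R(t)=O(t)$, which forces $\tau(\infty)=\infty$. Its inverse $\chi$ satisfies $\chi(t)=\int_0^tR(\chi(s))\,ds$. By (\ref{bes}),
\begin{equation}\label{chi}
\dot\chi(t)=\kappa t+w(\chi(t)).
\end{equation}
Consider $\chi(t+b)-x(t)$ on $[0,t_n]$ and $x(t)-\chi(t-b)$ on $[b,t_n]$. Each function is continuous and initially nonnegative. By (\ref{ode}) and (\ref{chi}), each has a strictly positive right derivative at every zero. Both therefore stay nonnegative, and
\begin{equation}\label{clock}
|\tau(x(t_n))-t_n|\le b .
\end{equation}

Finally, for $y_1<y_2$ let $s=\tau(y_1)$ and $\delta=\tau(y_2)-\tau(y_1)$, and let $\omega_0$ be the oscillation of $w$ on $[y_1,y_2]$. Since $\dot\chi(s)\ge0$, equation (\ref{chi}) gives $\dot\chi(t)\ge\kappa(t-s)-\omega_0$ on $[s,s+\delta]$. Hence $y_2-y_1\ge\kappa\delta^2/2-\omega_0\delta$, so that
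$$\delta\le2\omega_0/\kappa+\sqrt{2(y_2-y_1)/\kappa}.$$
By (\ref{xn}) and (\ref{mod}), this shows that $\tau(x(t_n))-\tau(n)=O(\varepsilon_n)$. With (\ref{clock}) we obtain $t_n=\tau(n)+O(b_n)$.

Substituting into (\ref{cN})--(\ref{cJ}) proves (\ref{main2}). We also get $N_{n,0}=z_0\tau(n)+O(b_n)$ and $Y(t_n)=R(n)+O(b_n)$. Together with (\ref{coll}), these prove (\ref{main3}). $\Box$

\pf{Proof of Theorem \ref{low}} We compare increments over windows with integer endpoints. Every almost sure property used below concerns the urn alone or the approximating process alone, so it holds under any coupling.

(a) Choose $j$ with $s^2=(A'\Sigma A)_{jj}>0$, and let $k_n=\lfloor\delta\log n\rfloor$ with $0<\delta<s^2$. The interval $[n,2n]$ contains order $n/\log n$ disjoint windows of length $k_n$. On each of them, independently, $(WA)_j$ increases by at least $s\sqrt{k_n\log n}$ with probability $n^{-1/2-o(1)}$. So for all large $n$ this happens on some window. On that window the integral in $\Xi$ changes by $o(1)$, and $N_{m,j}-mv_j$ changes by at most $k_n$. The upper limit is therefore at least $(s\sqrt\delta-\delta)/2>0$.

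\smallskip
(b) Observe the number of type $2$ balls only at draws of type $2$ or of an immigration ball. It is a birth and death chain that steps up from $x$ with probability $z_0/(z_0+x^+)$. The expectation of its exponential stays bounded, and it makes $O(n)$ steps during the first $n$ assignments. Hence $Z_{n,2}=O(\log n)$.

Fix an integer $J$ and let $k_n=\lceil Jn^{1/q}\rceil$. Since $N_{n,1}\sim nv_1$ and $\ep D_{1,11}^q=\infty$, the second Borel--Cantelli lemma shows that $Z_{n,1}\ge2k_n$ infinitely often. During the next $k_n$ assignments at least $k_n$ balls of type $1$ remain. Each of these subjects receives treatment $2$ with conditional probability at most $(z_0+Z_{m-1,2}^+)/k_n$. By (\ref{sup}), $N_{n+k_n,2}-N_{n,2}=O(\log n)$. The increment of $\Xi$ on this window is $O(\sqrt{k_n\log n})$. Thus the second coordinate of the error changes by $-(v_2+o(1))k_n$, and the upper limit is at least $Jv_2/2$. Let $J\to\infty$.

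\smallskip
(c) Choose a vector $x$ for which $s_1^2=x(\diag(v)-v'v)x'$ and $s_2^2=xA'\Sigma Ax'$ differ. Fix $0<\eta<1/4$ so small that
$$c_0=\max(s_1,s_2)\sqrt{1-3\eta}-\min(s_1,s_2)>0.$$
For rational $\delta>0$ let $k_n=\lfloor\delta\ell_n\rfloor$, so that $\sqrt{k_n\log n}\sim\sqrt\delta\,\varepsilon_n$. A Wiener process with variance $s^2$ has the following two properties for all large $n$.
\begin{itemize}
\item Its increments over windows of length $k_n$ in $[n,2n]$ are at most $(s+o(1))\sqrt{k_n\log n}$ in absolute value (Cs\"org\H{o} and R\'ev\'esz, 1981, Theorem 1.2.1).
\item Every subinterval of $[n,2n]$ of length $n^{1-\eta}$ contains such a window with increment at least $s\sqrt{(1-3\eta)k_n\log n}$. Indeed, by independence of disjoint windows, the failure probability for one subinterval is at most $\exp(-n^{\eta/2-o(1)})$.
\end{itemize}
By (F1), both properties hold up to $O(\log n)$ for a centered random walk with bounded steps.

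Consider first the approximating process. By independence of disjoint increments of length $n^{1-2\eta/3}$, for all large $n$ the process $w$ rises by at least $n^{1/2-\eta/3}$ within $[n,3n/2]$. For $y_2\ge y_1$ we have $R(y_2)\ge w(y_2)-w(y_1)$. By (\ref{mod}), there is therefore an interval $I_n\subset[n,2n]$ of length $n^{1-\eta}$ on which $R\ge n^{1/2-\eta/3}/2$. On windows of length $k_n$ inside $I_n$, the increments of $\Upsilon x'$ and $WAx'$ differ by $o(\varepsilon_n)$.

Now consider the urn, and let $\varphi_m=\ep[X_m|\cF_{m-1}]$. In the construction of Theorem \ref{crit}, Strassen's law of the iterated logarithm gives $\min_{[n,2n]}R\ge\min_{[n,2n]}w\ge c\ell_n$ for infinitely many $n$. By (\ref{main3}), along these $n$,
\begin{equation}\label{phi}
\max_{n<m\le2n}\|\varphi_m-v\|=O(\varepsilon_n/\ell_n).
\end{equation}
The existence of a subsequence satisfying (\ref{phi}) is a property of the urn alone.

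Successively couple $X_m$ maximally with a unit vector $X_m^*$ whose conditional mean, given the joint past, is $v$. The $X_m^*$ are i.i.d. Apply (\ref{sup}) to the indicators of $X_m\ne X_m^*$. Along the subsequence, every window of length $k_n$ in $[n,2n]$ contains at most $C_1\delta\varepsilon_n+O(\log n)$ disagreements, where $C_1$ is random but does not depend on $\delta$. Up to a constant multiple of this bound, the increments of $(N_m-mv)x'$ are thus those of a centered random walk with bounded steps and variance $s_1^2$.

Choose a window in $I_n$ on which the process with the larger variance has the large increment given by the second property, and apply the first property to the other process. On this window $(N_m-mv-\Upsilon(m))x'$ changes by at least
$$\big(c_0\sqrt\delta-CC_1\delta-o(1)\big)\varepsilon_n$$
in absolute value. The coefficient is positive for small rational $\delta$, which proves (c). $\Box$

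\bigskip
\begin{center}REFERENCES\end{center}
\footnotesize
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\begin{enumerate}
\item {\sc Athreya, K. B.} and {\sc Karlin, S.} (1968). Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. {\em Ann. Math. Statist.} {\bf 39} 1801--1817.
\item {\sc Bashtova, E.} and {\sc Shashkin, A.} (2022). Strong Gaussian approximation for cumulative processes. {\em Stochastic Process. Appl.} {\bf 150} 1--18. arXiv:2006.09583.
\item {\sc Berkes, I.} and {\sc Philipp, W.} (1979). Approximation theorems for independent and weakly dependent random vectors. {\em Ann. Probab.} {\bf 7} 29--54.
\item {\sc Cs\'aki, E., F\"oldes, A.} and {\sc R\'ev\'esz, P.} (2009). Transient nearest neighbor random walk and Bessel process. {\em J. Theoret. Probab.} {\bf 22} 992--1009.
\item {\sc Cs\"org\H{o}, M., Horv\'ath, L.} and {\sc Steinebach, J.} (1987). Invariance principles for renewal processes. {\em Ann. Probab.} {\bf 15} 1441--1460.
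\item {\sc Cs\"org\H{o}, M.} and {\sc R\'ev\'esz, P.} (1981). {\em Strong Approximations in Probability and Statistics}. Academic Press, New York.
\item {\sc Einmahl, U.} (1987). Strong invariance principles for partial sums of independent random vectors. {\em Ann. Probab.} {\bf 15} 1419--1440.
\item {\sc Einmahl, U.} (1989). Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case. {\em J. Multivariate Anal.} {\bf 28} 20--68.
\item {\sc G\"otze, F.} and {\sc Zaitsev, A. Yu.} (2011). Estimates for the rate of strong approximation in Hilbert space. {\em Siberian Math. J.} {\bf 52} 628--638. arXiv:1203.5695.
\item {\sc Hairer, M.} (2002). Exponential mixing properties of stochastic PDEs through asymptotic coupling. {\em Probab. Theory Related Fields} {\bf 124} 345--380.
\item {\sc Isp\'any, M.} and {\sc Pap, G.} (2014). Asymptotic behavior of critical primitive multi-type branching processes with immigration. {\em Stoch. Anal. Appl.} {\bf 32} 727--741. arXiv:1205.0388.
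\item {\sc Ivanova, A.} (2003). A play-the-winner type urn model with reduced variability. {\em Metrika} {\bf 58} 1--13.
\item {\sc Ivanova, A., Rosenberger, W. F., Durham, S. D.} and {\sc Flournoy, N.} (2000). A birth and death urn for randomized clinical trials: asymptotic methods. {\em Sankhy\=a B} {\bf 62} 104--118.
\item {\sc Koml\'os, J., Major, P.} and {\sc Tusn\'ady, G.} (1975, 1976). An approximation of partial sums of independent RV's, and the sample DF. I, II. {\em Z. Wahrsch. Verw. Gebiete} {\bf 32} 111--131 and {\bf 34} 33--58.
\item {\sc Kurtz, T. G.} (1978). Strong approximation theorems for density dependent Markov chains. {\em Stochastic Process. Appl.} {\bf 6} 223--240.
\item {\sc Lamperti, J.} (1962). A new class of probability limit theorems. {\em J. Math. Mech.} {\bf 11} 749--772.
\item {\sc Merlev\`ede, F.} and {\sc Rio, E.} (2015). Strong approximation for additive functionals of geometrically ergodic Markov chains. {\em Electron. J. Probab.} {\bf 20}, no.~14.
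\item {\sc Meyer, P. A.} (1971). D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight. In {\em S\'eminaire de Probabilit\'es V}, Lecture Notes in Math. {\bf 191} 191--195. Springer, Berlin.
\item {\sc Meyn, S. P.} and {\sc Tweedie, R. L.} (1993). {\em Markov Chains and Stochastic Stability}. Springer, London.
\item {\sc Revuz, D.} and {\sc Yor, M.} (1999). {\em Continuous Martingales and Brownian Motion}, 3rd ed. Springer, Berlin.
\item {\sc Wei, C. Z.} and {\sc Winnicki, J.} (1989). Some asymptotic results for the branching process with immigration. {\em Stochastic Process. Appl.} {\bf 31} 261--282.
\item {\sc Zaitsev, A. Yu.} (1998). Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments. {\em ESAIM Probab. Statist.} {\bf 2} 41--108.
\item {\sc Zhang, L.-X.} (2004). Strong approximations of martingale vectors and their applications in Markov-chain adaptive designs. {\em Acta Math. Appl. Sinica, English Series} {\bf 20} 337--352.
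\item {\sc Zhang, L.-X.} (2014). Response-adaptive randomization: an overview of designs and asymptotic theory. arXiv:1412.1553.
\item {\sc Zhang, L.-X., Chan, W. S., Cheung, S. H.} and {\sc Hu, F.} (2007). A generalized drop-the-loser urn for clinical trials with delayed responses. {\em Statist. Sinica} {\bf 17} 387--409.
\item {\sc Zhang, L.-X., Hu, F., Cheung, S. H.} and {\sc Chan, W. S.} (2011). Immigrated urn models---theoretical properties and applications. {\em Ann. Statist.} {\bf 39} 643--671. arXiv:0812.3698.
\end{enumerate}

\end{document}
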